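\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Macdonald-Koornwinder Branching by Divisibility]
{A Divisibility Proof of the Branching Formula for Macdonald-Koornwinder Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of van Diejen and Emsiz's branching formula for the Macdonald-Koornwinder polynomials. No Cauchy formula is assumed: the argument rests on a cancellation of two pairs of terms and a degree count.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
A branching formula describes a family of symmetric polynomials one variable at a time. For the Macdonald polynomials such a formula is classical \cite[Ch.~VI.7]{mac}. For the Macdonald-Koornwinder polynomials \cite{koo} its general shape was found by Rains \cite[Sec.~5]{rai:bcn}, and van Diejen and Emsiz \cite{de:branching,de:rules} identified its coefficients with the Pieri coefficients of \cite{die:self-dual,die:properties}. Their proof quotes two Cauchy formulas, due to Mimachi \cite{mim} and to Okounkov \cite{oko}. The difficulty lies in the first, which is essentially equivalent to the branching formula (Remark~\ref{rem:equivalent} below). Further proofs of Mimachi's formula were given by Rains \cite{rai:difference}, who builds the polynomials with difference and integral operators, and by Komori, Noumi and Shiraishi \cite{kns}, who derive the underlying kernel identity from partial fraction expansions.

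In this note we prove the branching formula from Koornwinder's eigenvalue equation and from the Pieri formula in terms of which it is stated. We apply the sum of two Koornwinder operators to a resultant. The outcome visibly vanishes where the resultant does and has no larger degree, so it is a constant multiple of the resultant. The constant is never computed, and no summation identity, integral, or theory of interpolation polynomials is needed.

Several ideas are borrowed. Using a kernel to turn a Pieri formula into a branching formula is the method of \cite{mac,de:branching}, and expanding this particular kernel in eigenfunctions goes back to \cite{mim}. Our cancellation is a hyperoctahedral counterpart of the cancellation of poles that Sergeev and Veselov \cite[Sec.~5]{sv}, following Chalykh, use for deformed Macdonald-Ruijsenaars operators; see \cite{ata} for deformed Koornwinder operators. Our contribution is the observation that this cancellation, together with a comparison of degrees and leading terms, suffices.

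Section~\ref{sec2} records the two quoted results. The branching formula is stated in Section~\ref{sec3}, and Section~\ref{sec4} contains its proof.

\section{Preliminaries}\label{sec2}
The parameters $q$, $t$ and $\mathbf{t}=(t_0,t_1,t_2,t_3)$ are indeterminates. The branching formula is rational in them, so it may be specialized wherever its terms are defined. We put $Z_j=z_j+z_j^{-1}$, $Y_i=y_i+y_i^{-1}$, and
\[
\langle z;x\rangle=z+z^{-1}-x-x^{-1},\qquad
\langle x;t_0\rangle_{q,k}=\prod_{0\leq a<k}\langle x;q^at_0\rangle .
\]
Let $\Lambda_n$ be the set of partitions with at most $n$ nonzero parts, ordered lexicographically. We write $|\lambda|$ for the size of $\lambda$ and $\lambda'$ for its conjugate. The rectangle with $n$ rows of length $m$ is $m^n$, and the complement of $\lambda\subset m^n$ is $m^n-\lambda=(m-\lambda_n,\ldots,m-\lambda_1)$.

\subsection{Macdonald-Koornwinder polynomials \cite{koo}}
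For $\lambda\in\Lambda_n$ and $z=(z_1,\ldots,z_n)$, the polynomial $P_\lambda(z)=P_\lambda(z;q,t,\mathbf{t})$ is symmetric in $Z_1,\ldots,Z_n$, with lexicographically leading term $Z^\lambda=Z_1^{\lambda_1}\cdots Z_n^{\lambda_n}$. Hence the $P_\lambda$ with $\lambda\subset m^n$ form a basis of the symmetric polynomials of degree at most $m$ in each $Z_j$.

Let $T_j$ be the substitution $z_j\mapsto qz_j$, and let
\begin{equation}\label{operator}
D_z^{q,t}=\sum_{\substack{1\leq j\leq n\\ \epsilon=\pm1}}
\frac{f(z_j^\epsilon)}{\langle qz_j^\epsilon;z_j\rangle}
\prod_{k\neq j}\frac{\langle tz_j^\epsilon;z_k\rangle}{\langle z_j;z_k\rangle}\,(T_j^\epsilon-1),
\qquad
f(u)=\frac{\prod_{l=0}^3(1-t_lu)}{u(1-u^2)}.
\end{equation}
This is Koornwinder's operator multiplied by $qt^{1-n}/(1-q)$, because
\[
\langle qu;u\rangle=\frac{(1-q)(1-qu^2)}{qu},\qquad
\frac{\langle tu;x\rangle}{\langle u;x\rangle}=\frac{(1-tux)(1-tu/x)}{t(1-ux)(1-u/x)}.
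\]
His eigenvalue equation \cite[Sec.~5]{koo} thus reads
\begin{equation}\label{eigen}
D_z^{q,t}P_\lambda=\chi_\lambda P_\lambda,
\end{equation}
where
\[
\chi_\lambda=\frac{qt^{1-n}}{1-q}\sum_{j=1}^n
\Bigl(q^{-1}t_0t_1t_2t_3t^{2n-j-1}(q^{\lambda_j}-1)+t^{j-1}(q^{-\lambda_j}-1)\Bigr).
\]
We only need to know that these eigenvalues are pairwise distinct, as one sees by setting $t_0=0$ and comparing powers of $t$.

\subsection{Pieri coefficients \cite{die:self-dual,die:properties,sah}}
For $0\leq r\leq n$ let
\begin{equation}\label{Er}
E_r(z;t,t_0)=\sum_{1\leq j_1<\cdots<j_r\leq n}\ \prod_{a=1}^r\langle z_{j_a};t^{j_a-a}t_0\rangle
\qquad (E_0=1).
\end{equation}
These polynomials are symmetric (see also \eqref{newton}), and the Pieri coefficients are defined by
\begin{equation}\label{pieri}
E_r(z;t,t_0)P_\lambda(z)=\sum_{\mu\in\Lambda_n}C^{\mu,n}_{\lambda,r}(q,t,\mathbf{t})P_\mu(z).
\end{equation}
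Put $\epsilon=\mu-\lambda$ and $J=\{j\mid\epsilon_j\neq0\}$. The Pieri formula states that $C^{\mu,n}_{\lambda,r}=0$ unless
\begin{equation}\label{support}
\epsilon\in\{-1,0,1\}^n\quad\text{and}\quad |J|\leq r,
\end{equation}
and that in this case
\begin{equation}\label{explicit}
C^{\mu,n}_{\lambda,r}(q,t,\mathbf{t})=(-1)^{r-|J|}\,\frac{p_\lambda}{p_\mu}\,
V^{+}_{\epsilon J,\{1,\ldots,n\}}
\sum_{\substack{I\subset J^c,\ |I|=r-|J|\\ \delta\in\{\pm1\}^I}}V^{-}_{\delta I,J^c}.
\end{equation}
Here $\hat t_0^2=q^{-1}t_0t_1t_2t_3$, $\hat t_l=t_0t_l/\hat t_0$ $(l=1,2,3)$, $\hat\tau_j=t^{n-j}\hat t_0$, $s_j=q^{\lambda_j}\hat\tau_j$, and
\begin{gather*}
v(s)=t^{-1/2}\frac{1-ts}{1-s},\qquad
w(s)=\frac{\prod_{l=0}^3(1-\hat t_ls)}{t_0(1-s^2)(1-qs^2)},\\
V^{\pm}_{\delta I,L}=\prod_{i\in I}w(s_i^{\delta_i})
\prod_{\substack{i,j\in I\\ i<j}}v(s_i^{\delta_i}s_j^{\delta_j})\,v\bigl((qs_i^{\delta_i}s_j^{\delta_j})^{\pm1}\bigr)
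\prod_{\substack{i\in I\\ k\in L\setminus I}}v(s_i^{\delta_i}s_k)\,v(s_i^{\delta_i}/s_k),\\
p_\lambda=\prod_{j=1}^n\frac{\prod_{l=0}^3(\hat t_l\hat\tau_j;q)_{\lambda_j}}{(t^{n-j}t_0)^{\lambda_j}(\hat\tau_j^2;q)_{2\lambda_j}}
\prod_{j<k}\frac{(t\hat\tau_j\hat\tau_k;q)_{\lambda_j+\lambda_k}(t\hat\tau_j/\hat\tau_k;q)_{\lambda_j-\lambda_k}}
{(\hat\tau_j\hat\tau_k;q)_{\lambda_j+\lambda_k}(\hat\tau_j/\hat\tau_k;q)_{\lambda_j-\lambda_k}},
\end{gather*}
with $(a;q)_k=\prod_{0\leq i<k}(1-aq^i)$.

\begin{remark}
Condition \eqref{support} is the relation $\mu\sim_r\lambda$ of \cite{de:branching}; the auxiliary partition used there can be taken to be the componentwise minimum of $\lambda$ and $\mu$. In the arXiv text of \cite{de:branching} the last exponent in \eqref{Er} is misprinted as $j_r-1$, which would not give a symmetric polynomial. Our $E_r$ is that of \cite{kns,de:rules}.
\end{remark}

\section{Branching formula}\label{sec3}
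For $\mu\in\Lambda_n$ and $\lambda\in\Lambda_{n+1}$, write $\mu\preceq\lambda$ if there is a partition $\nu$ with $\mu\subset\nu\subset\lambda$ for which $\nu/\mu$ and $\lambda/\nu$ are horizontal strips, i.e., have at most one box in each column. Equivalently,
\begin{equation}\label{columns}
\mu\preceq\lambda\iff\lambda_i'-\mu_i'\in\{0,1,2\}\ \text{ for all } i.
\end{equation}
(For the implication from right to left take $\nu_i'=\max(\mu_i',\lambda_i'-1)$, which even gives $\nu\in\Lambda_n$.)

\begin{theorem}[Branching Formula \cite{de:branching}]\label{main}
Let $n\geq0$, $\lambda\in\Lambda_{n+1}$ and $m\geq\lambda_1$. Then
\begin{subequations}
\begin{equation}\label{branch}
P_\lambda(z_1,\ldots,z_n,x;q,t,\mathbf{t})=
\sum_{\substack{\mu\in\Lambda_n\\ \mu\preceq\lambda}}
P_\mu(z_1,\ldots,z_n;q,t,\mathbf{t})\,P_{\lambda/\mu}(x;q,t,\mathbf{t}),
\end{equation}
where $P_{\lambda/\mu}$ has degree exactly $d=|\{1\leq i\leq m\mid\lambda_i'=\mu_i'+1\}|$ in $x+x^{-1}$ and is given by
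\begin{align}
P_{\lambda/\mu}(x;q,t,\mathbf{t})&=\sum_{k=0}^dB^k_{\lambda/\mu}(q,t,\mathbf{t})\,\langle x;t_0\rangle_{q,k},\label{polynomial}\\
B^k_{\lambda/\mu}(q,t,\mathbf{t})&=(-1)^{k+|\lambda|-|\mu|}\,C^{(n+1)^m-\lambda',m}_{n^m-\mu',m-k}(t,q,\mathbf{t}).\label{coefficient}
\end{align}
\end{subequations}
\end{theorem}

The main theorem of \cite{de:branching} is the case $m=\lambda_1$. The freedom in $m$ and the Askey-Wilson case $n=0$ are also noted there, as is the following result of removing all the variables in turn.

\begin{corollary}
For $\lambda\in\Lambda_n$,
\[
P_\lambda(z_1,\ldots,z_n;q,t,\mathbf{t})=
\sum_{\substack{0=\mu^{(0)}\preceq\cdots\preceq\mu^{(n)}=\lambda\\ \mu^{(i)}\in\Lambda_i}}\
\prod_{i=1}^nP_{\mu^{(i)}/\mu^{(i-1)}}(z_i;q,t,\mathbf{t}).
\]
\end{corollary}

\section{Proof of the branching formula}\label{sec4}
Take auxiliary variables $y=(y_1,\ldots,y_m)$, abbreviate $\tilde P_\kappa(y)=P_\kappa(y;t,q,\mathbf{t})$, and consider the resultant
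\[
K=K_n(z;y)=\prod_{i=1}^m\prod_{j=1}^n\langle y_i;z_j\rangle=\prod_{i,j}(Y_i-Z_j).
\]
The two lemmas below are Mimachi's identities \cite{mim}, which we prove directly. Both are trivial if $mn=0$.

\begin{lemma}\label{lem:kernel}
There is a constant $c$ such that $(D_z^{q,t}+D_y^{t,q})K=cK$.
\end{lemma}

\begin{proof}
Call the left-hand side $F$. The resultant lies in the span of the products $P_\lambda(z)\tilde P_\kappa(y)$ with $\lambda\subset m^n$ and $\kappa\subset n^m$, and by \eqref{eigen} so does $F$. Thus $F$ is a polynomial, symmetric in the $Z_j$ and in the $Y_i$, whose degree in each variable is at most that of $K$. It suffices to show that $F$ vanishes at $y_1=z_1$. By symmetry it is then divisible by every $Y_i-Z_j$, hence by $K$, and the quotient has degree zero.

The coefficients of the two operators have no pole along $y_1=z_1$. Every term of $F$ in which neither $z_1$ nor $y_1$ is shifted retains the factor $\langle y_1;z_1\rangle$, and so vanishes there. This leaves two terms for each sign $\epsilon$. With $u=z_1^\epsilon=y_1^\epsilon$, and with the common factor $f(u)\prod_{i,j>1}\langle y_i;z_j\rangle$ omitted, they are
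\[
\frac{1}{\langle qu;u\rangle}\prod_{j>1}\frac{\langle tu;z_j\rangle}{\langle u;z_j\rangle}
\ \cdot\ \langle u;qu\rangle\prod_{j>1}\langle u;z_j\rangle\prod_{i>1}\langle y_i;qu\rangle
\]
from the shift of $z_1$, and
\[
\frac{1}{\langle tu;u\rangle}\prod_{i>1}\frac{\langle qu;y_i\rangle}{\langle u;y_i\rangle}
\ \cdot\ \langle tu;u\rangle\prod_{j>1}\langle tu;z_j\rangle\prod_{i>1}\langle y_i;u\rangle
\]
from the shift of $y_1$. As the bracket is antisymmetric, the second equals $\prod_{j>1}\langle tu;z_j\rangle\prod_{i>1}\langle y_i;qu\rangle$ and the first is its negative.
\end{proof}

\begin{lemma}\label{lem:expansion}
One has
\begin{equation}\label{cauchy}
K_n(z;y)=\sum_{\lambda\subset m^n}(-1)^{|\lambda|}P_\lambda(z)\,\tilde P_{n^m-\lambda'}(y).
\end{equation}
\end{lemma}

\begin{proof}
The map $\lambda\mapsto\lambda^*=n^m-\lambda'$ is a bijection from the partitions in $m^n$ to those in $n^m$. It reverses the lexicographic order, since comparing two partitions in this order amounts to comparing their numbers of parts $\geq m$, then their numbers of parts $\geq m-1$, and so on.

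Define symmetric polynomials $Q_\lambda$ by $K=\sum_\lambda(-1)^{|\lambda|}Q_\lambda(z)\tilde P_{\lambda^*}(y)$. By Lemma~\ref{lem:kernel} and the eigenvalue equation for $\tilde P_{\lambda^*}$, the operator $D_z^{q,t}$ acts on each $Q_\lambda$ by a scalar. Its spectrum is simple, so we need only check that $Q_\lambda$ has leading term $Z^\lambda$.

Let $e_a$ and $M_\kappa$ be the elementary and monomial symmetric polynomials. Then
\[
K=\prod_{i=1}^m\sum_{a=0}^n(-1)^ae_a(Z)Y_i^{n-a}
=\sum_{\mu\subset m^n}(-1)^{|\mu|}e_{\mu'}(Z)M_{\mu^*}(Y),
\]
where $e_{\mu'}=e_{\mu_1'}\cdots e_{\mu_m'}$ has leading term $Z^\mu$. Now $M_{\mu^*}$ equals $\tilde P_{\mu^*}$ plus a combination of the $\tilde P_{\lambda^*}$ with $\lambda^*<\mu^*$, i.e., with $\mu<\lambda$. Hence $Q_\lambda$ equals $e_{\lambda'}$ plus a combination of the $e_{\mu'}$ with $\mu<\lambda$, and its leading term is $Z^\lambda$.
\end{proof}

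\begin{proof}[Proof of Theorem~\ref{main}]
Adjoining a variable $x$ to $z$ multiplies $K_n$ by
\begin{equation}\label{newton}
\prod_{i=1}^m\langle y_i;x\rangle=\sum_{k=0}^m(-1)^kE_{m-k}(y;q,t_0)\,\langle x;t_0\rangle_{q,k}.
\end{equation}
To obtain this expansion (cf.\ \cite[Lem.~5.1]{kns}), multiply in the factors for $i=1,\ldots,m$ successively, using
\[
\langle y_i;x\rangle\langle x;t_0\rangle_{q,k}
=\langle y_i;q^kt_0\rangle\langle x;t_0\rangle_{q,k}-\langle x;t_0\rangle_{q,k+1}.
\]
If the first term is selected at the steps $j_1<\cdots<j_r$, then $k=j_a-a$ at step $j_a$, as in \eqref{Er}.

Expand $K_{n+1}$ and $K_n$ by \eqref{cauchy}, and take the coefficient of $\tilde P_{(n+1)^m-\lambda'}(y)$ in $K_{n+1}=K_n\prod_i\langle y_i;x\rangle$. By \eqref{newton} and the definition \eqref{pieri}, this gives
\[
(-1)^{|\lambda|}P_\lambda(z,x)=\sum_{\mu\subset m^n}\sum_{k=0}^m(-1)^{|\mu|+k}\,
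C^{(n+1)^m-\lambda',m}_{n^m-\mu',m-k}(t,q,\mathbf{t})\,P_\mu(z)\,\langle x;t_0\rangle_{q,k}.
\]
The difference of the two partitions indexing $C$ has the entries $1-(\lambda_i'-\mu_i')$, $i=m,\ldots,1$, of which exactly $d$ are zero. In view of \eqref{columns}, condition \eqref{support} therefore says that $\mu\preceq\lambda$ and $m-d\leq m-k$. This proves \eqref{branch}--\eqref{coefficient}.

To see that the degree $d$ is attained, we check, in the notation of Section~\ref{sec2}, that \eqref{explicit} is nonzero when $r=|J|$. The sum is then $1$, and $p_\lambda,p_\mu$ are finite and nonzero. Since the parameters are independent, a factor $w(s_j^{\epsilon_j})$ of $V^+$ vanishes only if $j=n$, $\lambda_n=0$ and $\epsilon_n=-1$, which would give $\mu_n<0$. A factor $v$ vanishes only if its argument is $t^{-1}$, and the arguments not involving $\hat t_0$ are of the form $q^hs_a/s_b$ with $0\leq h<\epsilon_a-\epsilon_b$. Such an argument equals $t^{-1}$ only if $b=a-1$ and $\lambda_b-\lambda_a=h$, which would give $\mu_{a-1}<\mu_a$. Both cases are impossible for a partition $\mu$.
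\end{proof}

\begin{remark}\label{rem:equivalent}
Read backwards, the comparison of coefficients above shows that Theorem~\ref{main} implies \eqref{cauchy}, by induction on $n$. Quoting Mimachi's formula would thus have amounted to quoting the substance of the theorem, which is why we have proved it here.
\end{remark}

\end{document}
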